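\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ern}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact light deflection and chaotic scattering\\ in the gravimagnetic dipole spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the gravimagnetic dipole, two black holes with equal masses and opposite NUT charges $\pm\nu$ sit in equilibrium at the ends of a tensionless Misner string. Light deflection in this vacuum spacetime has been studied numerically for a few values of $\nu$. We treat it analytically. For every $0<\nu<1$, the equatorial deflection angle has exactly one zero. It has two, one or no vertical asymptotes, with algebraic thresholds $\nu_+\approx0.2675$ and $\nu_-\approx0.7906$, and it is analytic elsewhere, even at a ray through the string. For every $0<\nu<\nu_-$, we prove that light close to the equatorial plane is scattered chaotically. For $\nu$ close to $1$, we prove that there are chaotic rays between the black holes, and that a ring of photons arriving parallel to the vertical axis leaves undeflected.
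\end{abstract}

\section{Introduction}

The gravimagnetic dipole \cite{Manko,Clement} is the vacuum metric
\begin{equation}
\dd s^2=-f(\dd t-\omega\,\dd\phi)^2+f^{-1}\left(e^{2\gamma}(\dd\rho^2+\dd z^2)+\rho^2\dd\phi^2\right)
\end{equation}
of two sources with mass $m$, NUT charges $\pm\nu$ and separation $2k$. We set $G=c=m=1$ and use Cl\'ement's parameters $\sigma>\delta\ge1$. The horizons are the segments $\sigma-\delta\le|z|\le\sigma+\delta$ of the axis, and the Misner string joins them. Put $d=\sigma\delta$ and $a=k\nu=\sqrt{(\sigma^2-1)(\delta^2-1)}$. The string is tensionless when
\begin{equation}\label{balance}
\delta^2=2-\sigma^{-2},\quad\text{so that}\quad d^2=2\sigma^2-1,\quad a=\sigma-\sigma^{-1},\quad \nu^4+\nu^2+\nu^2a\sqrt{a^2+4}=a^2 .
\end{equation}
We assume \eqref{balance} unless stated otherwise. Then $\nu$ increases from $0$ to $1$ as $\sigma$ increases from $1$ to $\infty$.

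In the $(\rho,z)$ plane, let $s_1\mp y_1$ be the distances to $(0,\sigma\pm\delta)$, and $s_2\mp y_2$ the distances to $(0,-\sigma\pm\delta)$. After division by $-8a^2d^2$, the functions $A$ and $B$ of \cite{Clement} read
\begin{equation}\label{AB}
\begin{aligned}
A&=s_1s_2+\frac{y_1y_2}{d^2}+\frac{i}{2ad}\left[\delta(s_2^2-s_1^2-y_2^2+y_1^2)-2\sigma(s_2y_1+s_1y_2)\right],\\
B&=s_1+s_2+\frac{y_1-y_2}{d}+\frac{i}{ad}\left[(d\sigma+\delta)(s_2-s_1)-(d\delta+\sigma)(y_1+y_2)\right].
\end{aligned}
\end{equation}
With $\Ern=(A-B)/(A+B)$, the metric functions are given by
\begin{equation}\label{ernst}
f=\operatorname{Re}\Ern,\qquad e^{2\gamma}=\frac{|A|^2-|B|^2}{(s_1^2-y_1^2)(s_2^2-y_2^2)},\qquad (\partial_\rho\omega,\partial_z\omega)=\frac{\rho}{f^2}\,(-\partial_z,\partial_\rho)\im\Ern .
\end{equation}
They are even in $z$. By \cite{Clement}, $\omega=-2aB/(A-B)$ on $z=0$, while $\omega=0$ on the outer parts of the axis and $\omega=b_S:=-4(\sigma+1)/(\sigma-1)$ on the string. Near the middle of the string, $f$, $\gamma$ and $\omega$ are analytic in $(\rho^2,z)$, and $\gamma$ and $\omega-b_S$ are $O(\rho^2)$. The substitution $t\to t+b_S\phi$ therefore makes the metric analytic there in Cartesian coordinates, and photons cross the string freely \cite{CGG}.

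A photon with $p_t=-1$ and impact parameter $p_\phi=b$ follows, up to parametrisation, the flow of
\begin{equation}\label{ham}
H=\tfrac12\left(p_\rho^2+p_z^2-U\right)=0,\qquad U=e^{2\gamma}\left(\frac1{f^2}-\frac{(b-\omega)^2}{\rho^2}\right).
\end{equation}
We call this flow \emph{chaotic} if it has a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale--Birkhoff theorem \cite{KH} it then has a horseshoe, that is, a compact hyperbolic set on which a return map is conjugate to the full shift on two symbols.

Dassy and Govaerts \cite{DG} computed deflection angles numerically for four values of $\nu$. They observed asymptotes, zeros, and a discontinuity at the ray through $\rho=0$. They had earlier found numerically that the equatorial circular photon orbits disappear at $\nu\approx0.27$ and $\nu\approx0.79$ \cite{DG2}. Costa and Nat\'ario \cite{CN} traced rays in a very wide dipole, and Coelho and Herdeiro \cite{CH} found the circular orbits exactly in the static case $\delta=1$. Chaotic lensing by other black hole pairs is known from ray tracing \cite{SD,CHR} and from approximate scattering maps \cite{ML}. It has been proved for certain systems of three or more extremal charged black holes \cite{KRS}. We know of no earlier proof for a vacuum binary.

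We describe the equatorial deflection for all $\nu$ in Section~\ref{sec:eq}, prove chaos next to the equatorial plane in Section~\ref{sec:near}, and study wide dipoles along their axis in Section~\ref{sec:axis}. No numerical integration is used.

\section{Light deflection in the equatorial plane}\label{sec:eq}

On $z=0$ we have $s_1=s_2=:x\ge\sigma$ and $y_2=-y_1=d/x$. Hence $A=x^2-x^{-2}$ and $B=2(x-x^{-1})$. With $r=(x+1)^2/x$,
\begin{equation}\label{eqmetric}
\rho^2=\frac{(x^2-\sigma^2)(x^2-\delta^2)}{x^2},\quad f=\Big(\frac{x-1}{x+1}\Big)^2=1-\frac4r,\quad f\omega=-\frac{4a}{r},\quad e^{\gamma}=\frac{(x^2-1)^2}{x^4-d^2}.
\end{equation}
Put $\beta=b-a$, $\varepsilon=d^2-1$ and $u=f(b-\omega)=a+\beta f$, and let a dot denote the affine derivative. Since $e^\gamma\rho\,\dd\rho=\sqrt f\,r\,\dd r$, the geodesic equations are
\begin{equation}\label{X}
\dot\phi=\frac{u}{\rho^2},\qquad r^2\dot r^2=X:=\frac{\rho^2-u^2}{f}=r^2+a^2-b^2+\frac{4\beta^2}{r}-\varepsilon W,\qquad W=\frac{(x+1)^3}{x^2(x-1)} .
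\end{equation}
The radial equation is that of Kerr with the extra term $-\varepsilon W$. For $v=1/r$ we have $x^{-1}=v(1+x^{-1})^2$ and $W=(1+x^{-1})^3/(1-x^{-1})$. Therefore
\begin{equation}\label{W}
W=\sum_{n\ge0}c_nv^n\quad(0\le v<\tfrac14),\qquad\text{with all } c_n>0 .
\end{equation}
It follows that
\begin{equation}\label{S}
r^2X_r=4(S-\beta^2),\qquad S=\frac{r^3}{2}+\frac{\varepsilon}{4}\frac{\dd W}{\dd v},\qquad S_{rr}>0 .
\end{equation}
By Rolle's theorem, $X$ has at most three zeros, counted with multiplicity.

As $X\le0$ at $x=\sigma$, there is a largest zero $x_0\ge\sigma$. If it is simple, a photon from infinity turns there and escapes, having swept a signed azimuth $\Phi$. Its direction rotates by
\[
\Theta(b)=\Phi-\pi\operatorname{sgn}u(x_0).
\]
When $\phi$ is monotonic along the ray, $\Theta$ is the angle $\Delta\phi$ of \cite{DG} up to sign. Let a prime denote $\dd/\dd x$ in this section. Adding $\dd\arcsin(u/\rho)$ to $\dd\phi=e^\gamma u\,\dd\rho/(\rho\sqrt{\rho^2-u^2})$ gives
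\begin{equation}\label{Theta}
\Theta=2\int_{x_0}^\infty\frac{u'-(1-e^\gamma)u\rho'/\rho}{\sqrt{\rho^2-u^2}}\,\dd x
=8\int_{x_0}^\infty\frac{(\beta f-\kappa u)\,\dd x}{(x^2-1)\sqrt{\rho^2-u^2}},\qquad
\kappa=\frac{x^2-1}{2x(x^2-\delta^2)} .
\end{equation}
Here \eqref{balance} was used to get $1-e^\gamma=2(x^2-\sigma^2)/(x^4-d^2)$, and hence $(1-e^\gamma)\rho'/\rho=\kappa f'/f$. The pole at the string has cancelled, so \eqref{Theta} also covers a ray with $x_0=\sigma$.

We call a circular photon orbit a \emph{ring}. It is prograde ($+$) if $u>0$ and retrograde ($-$) if $u<0$.

\begin{theorem}\label{th:rings}
There are algebraic numbers $\sigma_+\approx1.1955$ and $\sigma_-=1+\sqrt3$, corresponding to $\nu_+\approx0.2675$ and $\nu_-\approx0.7906$, with the following properties.

(i) The equatorial plane contains exactly two rings of sense $\pm$ if $\nu<\nu_\pm$, one if $\nu=\nu_\pm$, and none if $\nu>\nu_\pm$. When there are two, $X_{rr}>0$ at the outer one.

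(ii) If $\nu\le\nu_\pm$, let $b_c^\pm$ be the impact parameter of the outermost ring of sense $\pm$. Then $\Theta\to\pm\infty$ as $b\to b_c^\pm$ from either side. At every other real $b$, the function $\Theta$ is analytic.
\end{theorem}

\begin{proof}
(i) Write $X=f(b^+-b)(b-b^-)$ with $b^\pm=\omega\pm\rho/f$. The rings of sense $\pm$ are the critical points of $F=\pm b^\pm$. The slope $F_r$ tends to $+\infty$ at the string and to $1$ at infinity, locally uniformly in $\sigma$. At a critical point, $2\rho F_{rr}=X_{rr}=4S_r/r^2$.

Let $r_*$ be the point where $S$ is least on $(4,\infty)$. Critical points below $r_*$ are strict maxima and those above it are strict minima, so there is at most one on each side. If $r_*$ is itself critical, then $F_{rrr}(r_*)>0$, so $F_r>0$ on both sides and there is no other critical point. Thus $F$ has two nondegenerate critical points, one degenerate one, or none. Their number can change with $\sigma$ only at a degenerate ring.

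To find these rings, put $D=5x^2-4x+1$ and compute
\[
S=\frac{(x+1)^6}{2x^3}+\varepsilon\,\frac{(2x-1)(x+1)^5}{2x^3(x-1)^3},\qquad
S'=\frac{3(x+1)^4}{2x^4(x-1)^4}\left[(x-1)^5(x+1)-\varepsilon D\right].
\]
The conditions $S'=0$, $\beta^2=S$ and $X=0$ give in turn
\begin{equation}\label{deg}
\varepsilon=\frac{(x-1)^5(x+1)}{D},\qquad \beta^2=\frac{(x+1)^6}{D},\qquad a\beta=-\frac{(x+1)^4(x^2-3x+1)}{D}.
\end{equation}
With $w=r-4=(x-1)^2/x$ we have $x^2-3x+1=x(w-1)$ and $(\varepsilon+2)D=x^3(w^3+2w^2-2w+4)$. The tensionless condition $2a^2(\varepsilon+2)=\varepsilon^2$ becomes $2(w-1)^2(w^3+2w^2-2w+4)=w^5$, or
\begin{equation}\label{quintic}
(w-2)(w^4+2w^3-6w^2+8w-4)=0 .
\end{equation}
The root $w=2$ gives $x=d=2+\sqrt3$, $\sigma=1+\sqrt3$ and $u=-a$, a retrograde ring. The quartic increases for $w>0$ and has a single positive root, $w\approx0.80149$. There $\beta>0$, so the ring is prograde, and $\sigma_+^2=1+\varepsilon/2$ follows from \eqref{deg}.

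It remains to count the rings at both ends of the family. As $\sigma\to1$, $F$ tends to $r/\sqrt f$ with its derivatives near $r=6$. This function has a nondegenerate minimum there, so there are two rings. For large $\sigma$ we have $S'>0$ on $x\ge\sigma$, because $\varepsilon D<10x^4$. The first critical point of $F$ cannot be a minimum, so there is none.

(ii) By \eqref{S}, $x_0$ is a multiple zero exactly when it is a ring with $r\ge r_*$, that is, when $b=b_c^\pm$. For other $b$ it is analytic in $b$. The substitution $x=x_0/\xi$ then turns \eqref{Theta} into the integral over $[0,1]$ of $(1-\xi)^{-1/2}$ times a function analytic in $(\xi,b)$.

At a ring $u'/u=\rho'/\rho$, so the first numerator in \eqref{Theta} equals $e^\gamma u\rho'/\rho$ and has the sign of $u$. As $b\to b_c^\pm$, a small neighbourhood of the ring contributes a term tending to $\pm\infty$, by Fatou's lemma. The rest stays bounded, because any other zero of $X$ is simple.
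\end{proof}

In particular, the discontinuity reported in \cite{DG} at the ray through $\rho=0$ does not affect the outgoing direction. The azimuth $\Phi$ jumps there by exactly $2\pi$, while $\Theta$ is analytic.

\begin{theorem}\label{th:zero}
For every $0<\nu<1$, the function $\Theta$ has exactly one zero $b_0$, and $b_0>k\nu$. Moreover $\Theta<0$ for $b<b_0$ and $\Theta>0$ for $b>b_0$.
\end{theorem}

\begin{proof}
\emph{The case $\beta\le0$.} We show that the numerator $\beta f-\kappa u=(1-\kappa)u-a$ in \eqref{Theta} is negative along the ray. This is clear where $u\ge0$, and also where $u<0$ and $\kappa<1$. Suppose that $u<0$ and $\kappa\ge1$ at some $x\ge x_0$. From $\delta^2\le2-x^{-2}$ we get $\kappa\le x/(2x^2-2)$, so $x<4/3$ and $a<1$. Also $\kappa\ge1$ gives $x^2-\delta^2\le(x^2-1)/2$, so $a\ge\delta^2-1\ge(x^2-1)/2$. Hence
\[
-\beta>\frac af\ge\frac{(x+1)^3}{2(x-1)}>19 .
\]
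At $x=3$ this gives $-u>19/4-1>3>\rho$, which is impossible on the ray. Thus $\Theta<0$ for $b\le a$.

\emph{The case $\beta\ge0$.} Now $u\ge a=\rho(d)$, so $x_0\ge d$, and $x_0$ is nondecreasing in $\beta$. Put $\mu=\dd\ln f/\dd\ln\rho$, so that $1-e^\gamma=\kappa\mu$, and
\[
n=\frac{f^{-1}-1}{\mu}=\frac{x+1}{x-1}\left(\frac{x^2}{x^2-\sigma^2}+\frac{x^2}{x^2-\delta^2}-1\right),\qquad M=\frac{1-\kappa}{n+\kappa}.
\]
Both $n$ and $\kappa$ decrease in $x$, and $\kappa(d)=1/(d\delta^2)<1$. So $M$ is positive on $x\ge d$ and increases to $1$. Consequently the set $\mathcal I=\{\beta\ge0:\beta M(x_0)<a\}$ is a bounded interval containing $0$.

If $\beta\notin\mathcal I$, then $\beta M\ge a$ along the whole ray. Using $\kappa\mu<1$, we find
\[
\beta f-\kappa u=\beta f(1-\kappa)-\kappa a\ \ge\ a\,[f(n+\kappa)-\kappa]=a(1-f)(\mu^{-1}-\kappa)>0 ,
\]
so $\Theta>0$.

We next show that $\Theta$ strictly increases on $\mathcal I$. Introduce a radial coordinate $\chi$ by $\dd\chi=e^\gamma\dd\rho/\rho$, with value $\chi_0$ at $x_0$, and define
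\[
\Lambda=-\frac uf\,\partial_\chi\ln\frac u\rho=e^{-\gamma}\Big(\frac af+\beta-\beta\mu\Big)=b+\Big(\frac{e^{-\gamma}}f-1\Big)(a-\beta M).
\]
By \eqref{eqmetric}, both $e^\gamma$ and $f$ increase to $1$ on $x\ge d$. So the first factor of the last product is positive and decreasing. For $\beta\in\mathcal I$ the second is nonincreasing, and positive at $x_0$. Hence $\Lambda(x_0)>0$, so that $x_0$ is simple, and $\Lambda(x)<\Lambda(x_0)$ for $x>x_0$. Differentiating $u=\rho$ at the turning point gives $\dd\chi_0/\dd\beta=1/\Lambda(x_0)$. At fixed $\chi-\chi_0>0$ we therefore have
\[
\frac{\dd}{\dd\beta}\ln\frac u\rho=\frac fu\left(1-\frac{\Lambda(x)}{\Lambda(x_0)}\right)>0 .
\]
Thus $\Theta+\pi=2\int_{\chi_0}^\infty(\rho^2/u^2-1)^{-1/2}\dd\chi$ strictly increases on $\mathcal I$.

By Theorem~\ref{th:rings}, $\Theta$ is continuous on $\beta\ge0$ with values in $(-\infty,+\infty]$. It is negative at $\beta=0$, increasing on $\mathcal I$ and positive beyond $\mathcal I$. This proves the theorem.
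\end{proof}

\section{Light deflection near the equatorial plane}\label{sec:near}

The equatorial motion is integrable. We now show that the motion next to the plane is chaotic near each asymptote that comes from a nondegenerate ring.

\begin{theorem}\label{th:chaos}
Let $b_c=b_c^-$ with $0<\nu<\nu_-$, or $b_c=b_c^+$ with $0<\nu<\nu_+$. For every $b$ sufficiently close to $b_c$ with $|b|<|b_c|$, the flow \eqref{ham} is chaotic. Moreover, some smooth one-parameter family of photons coming from infinity with impact parameter $b$ contains a Cantor set of photons that neither escape nor fall into a black hole.
\end{theorem}

The proof uses a mechanism of Lerman \cite{Lerman}, which Grotta Ragazzo \cite{Ragazzo} expressed through a reflection coefficient. The main task is to show that this coefficient vanishes for no value of $\nu$.

\begin{proof}
\emph{Step 1: the vertical deviation equation.} Take $b=b_c$. Define $\tau$ by $\dot\tau=r^{-2}$, and put $Y(v)=v^2X$, so that $v_\tau^2=Y$. In this section a prime denotes $\dd/\dd v$. The function $Y$ has a double zero at the ring $v_c$, with $\Omega^2:=Y''(v_c)/2>0$. Since $X\le0$ on the string, $Y$ has a third zero $v_0>v_c$, which is simple. So there is a ray with $v(\tau)$ even, $v(0)=v_0$, and $v\to v_c$ exponentially as $\tau\to\pm\infty$. We call it the \emph{loop}.

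The Killing field $\partial_\phi+b\,\partial_t$ is a Jacobi field along the loop. It is orthogonal to the ray and has squared norm $X$. Where $X>0$, its direction and the unit normal to $z=0$ form an orthonormal frame of the screen space. This frame is parallel, because $z=0$ is totally geodesic. In it the tidal matrix is diagonal by reflection symmetry, and traceless by the vacuum equations. With $\eta=\sqrt X$, the proper vertical deviation $\zeta$ therefore obeys
\[
\frac{\ddot\zeta}{\zeta}=-\frac{\ddot\eta}{\eta}=-\frac1{2r}\Big(\frac{X_r}{r}\Big)_r .
\]
Set $\zeta=r\psi$ and use $\ddot r=\frac12(X/r^2)_r$. This gives
\begin{equation}\label{nve}
\psi_{\tau\tau}+K\psi=0,\qquad K=\tfrac12r^2X_{rr}-X=\frac{Y''}{2}-\frac{Y'}{v},
\end{equation}
which extends to $\tau=0$ by continuity. By \eqref{X} and \eqref{W},
\begin{equation}\label{K}
K=b^2-a^2+\varepsilon-\frac\varepsilon2\sum_{n\ge2}(n+2)(n-1)c_nv^n,\qquad\text{so}\quad K'<0,\quad K''<0 .
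\end{equation}
Thus $K$ is even in $\tau$, strictly increases for $\tau>0$, and tends exponentially to $\Omega^2$.

Let $v_1\in(v_c,v_0)$ be the first zero of $Y'$ above $v_c$, reached at time $\tau_1>0$. Then $K(v_1)=Y''(v_1)/2\le0$. Also $K_{\tau\tau}=K''Y+K'Y'/2$, and $Y'\ge0$ on $[v_c,v_1]$. Hence
\begin{equation}\label{split}
K<0\ \text{ on }[0,\tau_1),\qquad K_\tau>0\ \text{ and }\ K_{\tau\tau}\le0\ \text{ on }[\tau_1,\infty).
\end{equation}

\emph{Step 2: the reflection coefficient is not zero.} Let $\psi$ be the solution of \eqref{nve} with
\[
\psi\sim e^{i\Omega\tau}\quad(\tau\to+\infty),\qquad \psi\sim C_1e^{i\Omega\tau}+C_2e^{-i\Omega\tau}\quad(\tau\to-\infty).
\]
The Wronskian gives $|C_1|^2-|C_2|^2=1$. If $C_2=0$, then $\psi(-\tau)=C_1\overline{\psi(\tau)}$, so $N=|\psi|^2$ is even. We exclude this by proving that $N_\tau(0)<0$.

On $[\tau_1,\infty)$ we use a monotonicity argument of Hartman \cite{Hartman}, which we give in full. The function $N$ satisfies $N_{\tau\tau\tau}+4KN_\tau=-2K_\tau N$, and $(N,N_\tau,N_{\tau\tau})\to(1,0,0)$ at infinity. Therefore
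\begin{equation}\label{volterra}
-N_\tau(\tau)=2\int_\tau^\infty g(s;\tau)\,K_\tau(s)N(s)\,\dd s ,
\end{equation}
where $g$ solves $g_{ss}+4K(s)g=0$ with $g=0$ and $g_s=1$ at $s=\tau$. Reflect $|g|$ about any later zero. As $K$ increases, Sturm comparison shows that each arch of $|g|$ lies under the mirror image of the preceding one. So if $j\ge0$ is integrable and nonincreasing, $\int_\tau^\infty gj\,\dd s$ is an alternating sum of nonincreasing terms, and it is nonnegative.

Integrating \eqref{volterra} from infinity gives a Volterra equation $N=1+\mathcal VN$. Since $K-\Omega^2$ is integrable, $g$ is uniformly bounded. The kernel of $\mathcal V$ is then bounded by a multiple of the integrable function $sK_\tau(s)$, so $N=\sum_{p\ge0}\mathcal V^p1$. By \eqref{split} and the preceding paragraph, $\mathcal V$ preserves the class of nonnegative nonincreasing functions. Hence $N_\tau(\tau_1)\le0$.

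On $[0,\tau_1)$ we have $N_{\tau\tau}=2|\psi_\tau|^2-2KN>0$. Thus $N_\tau(0)<N_\tau(\tau_1)\le0$, and $C_2\ne0$.

\emph{Step 3: transverse homoclinic orbits.} The ring is an equilibrium of \eqref{ham}. It is a saddle-centre, because $X_{rr}>0$ and $K=\Omega^2>0$ there. Also $\partial_bU\neq0$ at the ring, and $U$ becomes positive there when $|b|$ decreases. So near the ring we can solve $H=0$ for $b=h(\rho,z,p_\rho,p_z)$. The rays are then the orbits of the analytic Hamiltonian $h$, up to parametrisation.

By the theorem of Moser and R\"ussmann \cite{Moser,Russmann}, there are analytic canonical coordinates $(\xi_1,\xi_2,Q,P)$ near a saddle-centre in which $h$ depends only on $\xi_1\xi_2$ and $I=Q^2+P^2$. For $|b|$ slightly below $|b_c|$, the level $h=b$ thus contains a hyperbolic periodic orbit $\xi_1=\xi_2=0$, $I=I_b$, with $I_b$ comparable to $|b-b_c|$.

In this level, take a section $\xi_1=\text{const}$ across the outgoing end of the loop and a section $\xi_2=\text{const}$ across its returning end. Both have coordinates $(Q,P)$. The local unstable manifold of the periodic orbit meets the first in the circle $I=I_b$. Its local stable manifold meets the second in the same circle.

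The flow along the loop defines an area-preserving map $T_b$ between the sections. It is smooth in $(Q,P,b)$, even if the loop meets the string, since the metric is locally analytic there. As $T_{b_c}(0)=0$, we have $T_b(0)=O(I_b)$. After $(Q,P)$ is divided by $\sqrt{I_b}$, the map $T_b$ therefore converges in $C^1$ on bounded sets to $L=DT_{b_c}(0)$.

On each end of the loop the linearised flow conserves $I$. It equals the limit of $\psi_\tau^2+\Omega^2\psi^2$ at that end, up to a common constant factor. The real solution $\operatorname{Re}(e^{i\theta}\psi)$ has amplitude $1$ at $+\infty$ and amplitude $|C_1e^{i\theta}+\overline{C_2}e^{-i\theta}|$ at $-\infty$. By Step 2 the latter depends on $\theta$. Hence $L$ maps the unit circle to a noncircular concentric ellipse of the same area, which crosses the circle transversally at four points. These crossings persist for $b$ near $b_c$ and give transverse homoclinic orbits.

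\emph{Step 4: photons from infinity.} The open disc $I<I_b$ of the first section consists of the rays that have passed over the saddle from outside. Before that, they stay close to the equatorial ray that spirals onto the ring from infinity. Coming from infinity is an open condition, so all of them do so when $b$ is near $b_c$. By Step 3, the disc contains an arc of the stable manifold of the periodic orbit. Take a short segment in the disc transverse to this arc. By the inclination lemma \cite{KH}, its forward images accumulate in $C^1$ on the unstable manifold. They therefore cross a Cantor set of stable leaves of the horseshoe, and the corresponding photons stay trapped.
\end{proof}

Formulas \eqref{eqmetric}--\eqref{S} hold for all $\sigma>\delta\ge1$, by equation (3.2) of \cite{Clement}. The proof therefore also applies to a dipole with tension, at any ring with $X_{rr}>0$ whose loop avoids the string. For the double Schwarzschild solution ($\delta=1$, $a=0$), equation \eqref{deg} gives the threshold $\sigma=(1+\sqrt5)/2$ found in \cite{CH}. Light in that spacetime is thus chaotic for every $1<\sigma<(1+\sqrt5)/2$.

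\section{Light deflection along the vertical axis}\label{sec:axis}

For $\nu>\nu_-$ there is no equatorial ring, so a different argument is needed. We give one for wide dipoles. It also produces exact zeros of the axial deflection, of the kind seen numerically in \cite{DG}.

\begin{theorem}\label{th:axis}
There is a $\nu_0<1$ such that the following hold for $\nu_0<\nu<1$.

(i) A ring of photons arriving parallel to the $z$ axis leaves in exactly the same direction. It crosses the equatorial plane at $\rho=(2+o(1))\sqrt\sigma$ as $\nu\to1$.

(ii) The flow \eqref{ham} with $b=b_S$ is chaotic.
\end{theorem}

\begin{proof}
\emph{Estimates.} We work in $z\ge0$, with constants independent of large $\sigma$. Let $\ell$ and $\ell_2$ be the distances to $(0,\sigma)$ and $(0,-\sigma)$, and suppose that $\ell$ exceeds a large constant $\ell_0$. Then $s_1=\ell+O(1/\ell)$, $s_2=\ell_2+O(1/\ell_2)$, $y_i=O(1)$ and $s_2-s_1=O(\sigma)$. Each derivative of these $O$-terms gains a factor $1/\ell$. From \eqref{AB} and \eqref{ernst} we obtain, with the same gain,
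\begin{equation}\label{far}
\Ern=1-\frac{2(1+i)}{\ell}-\frac{2(1-i)}{\ell_2}+O\Big(\frac1{\ell^2}+\frac1{\sigma\ell}\Big),\qquad e^{2\gamma}=1+O\Big(\frac1{\ell^2}+\frac1{\sigma\ell}\Big).
\end{equation}
If $b=\omega(0,z)$, then \eqref{ernst} gives
\[
\frac{b-\omega}{\rho}=\rho\int_0^1\xi\,\big(f^{-2}\partial_z\im\Ern\big)(\xi\rho,z)\,\dd\xi .
\]
In that case $U$ extends smoothly and evenly to $\rho<0$. It also follows that
\begin{equation}\label{cone}
\nabla^j(U-1)=O(\ell^{-1-j}),\qquad j=0,1,2,
\end{equation}
in the cone $\mathcal C_+=\{z\ge2\sigma,\ |\rho|\le z\}$ for $b=0$, and in the cone $\mathcal C_-=\{0\le z\le\sigma-\ell_0,\ |\rho|\le\sigma-z\}$ for $b=b_S$.

(i) Take $b=0$ and consider the rectangle $\sqrt\sigma\le\rho\le4\sqrt\sigma$, $0\le z\le2\sigma$. On its lower side, $\omega=-4+O(1/\sigma)$ by \eqref{eqmetric}. Integrating \eqref{ernst} in $z$ and using \eqref{far}, we get
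\[
\omega=-2+\frac{2(z-\sigma)}{\ell}+O(\sigma^{-1/2}),\qquad U=1+O(\sigma^{-1/2}),\qquad \tfrac12\partial_\rho U=-\frac{2\rho}{\ell^3}+\frac{\omega^2}{\rho^3}+\mathcal R ,
\]
where $\int_0^{2\sigma}\sup_\rho|\mathcal R|\,\dd z=O(1/\sigma)$.

Send a photon upwards from $z=0$ with $p_\rho=0$ and $\rho=R_0\sqrt\sigma$, where $R_0$ is near $2$. While it stays in the rectangle, $p_\rho=O(\sigma^{-1/2})$ and $p_z=1+O(\sigma^{-1/2})$. So $R=\rho/\sqrt\sigma$ is a uniformly Lipschitz function of $Z=z/\sigma$. The force $2\rho/\ell^3$ concentrates at $Z=1$, and its integral over all $z$ is $4/\rho$. Passing to the limit in the integrated equations of motion, every limit of $R$ satisfies
\[
R_{ZZ}=16R^{-3}\ \ (Z<1),\qquad R_Z(1^+)-R_Z(1^-)=-4/R(1),\qquad R_{ZZ}=0\ \ (Z>1).
\]
Hence $R^2=R_0^2+16Z^2/R_0^2$ for $Z\le1$. The limit stays in $1<R<4$ up to $Z=2$, so for large $\sigma$ the photon leaves through the top of the rectangle. There
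\[
\sqrt\sigma\,p_\rho\longrightarrow\frac{16/R_0^2-4}{R(1)} .
\]
By \eqref{cone}, the photon then remains in $\mathcal C_+$, and $p_\rho$ changes by only $O(1/\sigma)$. Its final value is continuous in $R_0$, because the tail integrals converge uniformly. This value changes sign near $R_0=2$, so it vanishes for some $R_0=2+o(1)$. The azimuthal velocity $-f\omega/\rho$ also tends to zero.

The path of this photon in the $(\rho,z)$ plane is symmetric under $z\to-z$, since $p_\rho=0$ at $z=0$. It is therefore parallel to the axis at both ends. Rotations about the axis give the whole ring.

(ii) Take $b=b_S$. As $\sigma\to\infty$ at bounded distance from the upper black hole, \eqref{AB} gives $A/s_2\to s_1$ and $B/s_2\to1+i$, with all derivatives away from the horizon. The limit is the Taub--NUT metric. In the coordinates $\rho=\sqrt{s^2-2}\,\sin\vartheta$, $z=\sigma-s\cos\vartheta$, we have $\omega-b_S\to2(1-\cos\vartheta)$, and the limit of \eqref{ham} separates:
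\[
(s^2-2)p_s^2+\left[p_\vartheta^2+4\tan^2\frac\vartheta2\right]=\frac{\big((s+1)^2+1\big)^2}{s^2-2}.
\]
On $s>\sqrt2$ the right side has a single critical point, a nondegenerate minimum at $s=1+\sqrt3$. This gives a hyperbolic periodic orbit on which $\vartheta$ oscillates through $0$ with nonzero speed. On the outer branch of its unstable manifold, $\vartheta$ performs the same oscillation. The separated time from a given $s$ to infinity is finite, and it is the same for all these rays. So near a ray with final angle $\vartheta_\infty=0$, the angle $\vartheta_\infty$ is a smooth parameter on the set of these rays.

For large $\sigma$ the periodic orbit persists as a hyperbolic orbit $\Gamma_+$, and compact pieces of its unstable manifold converge in $C^1$. Follow the rays with small $\vartheta_\infty$ down to $z=0$. Let $\lambda$ be the time of \eqref{ham}, let $q=(\rho,z-\sigma)$, and let $J=\partial q/\partial\vartheta_\infty$. By \eqref{cone}, for large $\lambda$ these rays stay in $\mathcal C_-$ with $\ell$ comparable to $\lambda$, and
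\[
q_{\lambda\lambda}=O(\lambda^{-2}),\qquad J_{\lambda\lambda}=O(\lambda^{-3}|J|).
\]
Gronwall's inequality gives $J=O(\lambda)$. So after any large time $\lambda_1$, both $q_\lambda$ and $J_\lambda$ change by $O(1/\lambda_1)$, uniformly in $\sigma$. Letting $\sigma\to\infty$ and then $\lambda_1\to\infty$, we find that the trace of these rays on $z=0$ satisfies
\[
(\rho/\sigma,\ p_\rho)\longrightarrow(\tan\vartheta_\infty,\ \sin\vartheta_\infty)\qquad\text{in }C^1 .
\]
The symmetry $(z,p_\rho,\lambda)\to(-z,-p_\rho,-\lambda)$ maps this curve into the stable manifold of the mirror orbit $\Gamma_-$ around the lower black hole. The image curve tends to $(\tan\vartheta_\infty,-\sin\vartheta_\infty)$, so the two curves cross transversally. This is a transverse connection from $\Gamma_+$ to $\Gamma_-$, and reflection in $z$ gives one back. By the inclination lemma, $\Gamma_+$ has a transverse homoclinic orbit.
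\end{proof}

\section{Conclusion}

The asymptotes and zeros of the equatorial deflection angle, seen numerically in \cite{DG}, are now counted for every tensionless dipole. There are two asymptotes for $\nu\le\nu_+$, one for $\nu_+<\nu\le\nu_-$ and none for $\nu>\nu_-$, and there is always exactly one zero. Off the plane, light is chaotic for every $0<\nu<\nu_-\approx0.79$, however small the NUT charge, and again for $\nu$ close to $1$. We have not estimated the constant $\nu_0$ of Theorem~\ref{th:axis}, and chaos in the range $\nu_-\le\nu\le\nu_0$ remains open.

\end{document}
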